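# ON THE DEFORMATION QUANTIZATION OF COADJOINT ORBITS AND POISSON SUBVARIETIES FOR ARBITRARY LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be any finite dimensional complex Lie algebra. We prove that the polynomial algebra of every irreducible normal Poisson subvariety of $\mathfrak g^*$ is quantized by a quotient of the enveloping algebra which is free over $\mathbf C[h]$. This covers every coadjoint orbit with normal closure of every connected linear algebraic group. Without normality the same holds up to nilpotents supported on the non normal locus. An example shows that these cannot always be removed.

## 1. Introduction.

If a classical system has a Lie algebra $\mathfrak g$ of observables, their values lie on a Poisson subvariety $Z\subset\mathfrak g^*$, for instance the closure of a coadjoint orbit. Deformation quantization [BFFLS] asks for a noncommutative deformation of the polynomial algebra $\mathbf C[Z]$. For $Z=\mathfrak g^*$ it is given by
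$$U_h=T(\mathfrak g)[h]/(x\otimes y-y\otimes x-h[x,y]).$$
To quantize a smaller $Z$ while keeping these commutation relations, one looks for a two sided ideal $I_h\subset U_h$ such that
$$U_h/I_h\ \text{ is free over }\mathbf C[h],\qquad U_h/(I_h+hU_h)=\mathbf C[Z].\tag{1.1}$$
This is more than a formal deformation, since $h$ can be given any numerical value.

Fioresi and Lledó [FL, Theorem 3.14] proved (1.1) for the regular semisimple orbits of a semisimple group. Other semisimple orbits are treated in [DGS] and [Ll]. Brylinski [Br] obtained such ideals for the nilpotent orbit closures of $GL_n$, $O_n$ and $Sp_{2n}$. Losev [Lo] quantized the ring of regular functions on every coadjoint orbit of a semisimple group, which essentially settles the normal orbit closures of these groups.

Less is known for other Lie algebras and other subvarieties. The orbit method of Dixmier [Di] and Duflo [Du2] attaches ideals to orbits, but (1.1) also requires control of the classical limit as a scheme. Fioresi, Lledó and Varadarajan [FLV] obtained a formal version of (1.1), for polynomial Poisson structures, under two hypotheses: $Z$ is a smooth complete intersection, and its equations have lifts generating the same left and right ideal. They expected that their technical assumptions could be dropped.

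We prove (1.1) **for every finite dimensional complex Lie algebra and every irreducible normal Poisson subvariety $Z$** (Theorem 3.9). The Lie algebra need not be reductive or algebraic. The variety may be singular, and need not be a complete intersection or contain a dense orbit. For an arbitrary irreducible $Z$ our ideal has the correct classical limit away from the non normal locus. One would like (1.1) for all $Z$, but this is false already for orbit closures (Theorem 4.1).

The ideal is obtained by the induction procedure of Mackey, Dixmier and Duflo, performed at the generic point of $Z$ and starting from Losev's quantization of nilpotent orbits. The main difficulty is that the classical limit of an induced ideal might acquire extra components or multiplicities. We exclude this by flattening a family of left ideals, in the spirit of [RG], and then reducing modulo a large prime. Normality enters only at the end, through Gabber's maximality principle.

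Section 2 describes $Z$ at its generic point. In Section 3 we construct the deformation, and in Section 4 we give the counterexample.

## 2. Algebraic Structure of Poisson Subvarieties.

For a Lie algebra $\mathfrak a$ over a field $k\supset\mathbf C$, the $k[h]$-algebra $U_h(\mathfrak a)$ is defined as above. Its reduction modulo $h$ is the Poisson algebra $S(\mathfrak a)$. Extension of scalars is denoted by a subscript.

Fix a prime Poisson ideal $\mathfrak q\subset S(\mathfrak g)$, with variety $Z$, and put $F=\mathbf C(Z)$.

**Definition 2.1.** A *symmetry* of $Z$ is a linear or antilinear bijection $\sigma$ of $\mathfrak g$ preserving $\mathfrak q$, together with $c\in\mathbf C^*$ such that $[\sigma x,\sigma y]=c\,\sigma[x,y]$. It acts on $U_h$, with $h\mapsto ch$. We denote the group of symmetries by $\Gamma$.

Since $\mathfrak q$ is Poisson, $\Gamma$ contains $\exp(\mathrm{ad}\,x)$ for all $x\in\mathfrak g$. It acts on $F$, and diagonally on $\mathfrak g_F$.

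For a field $\mathbf C\subset k\subset F$, let $\xi:S(\mathfrak g_k)\to F$ be the $k$-linear extension of the restriction to $Z$, and let $\mathfrak Q_k$ be its kernel. This is a prime ideal with residue field $F$, and $\mathfrak Q_k\cap S(\mathfrak g)=\mathfrak q$.

**Definition 2.2.** Let $\mathfrak p$ be a $k$-subalgebra of $\mathfrak g_k$. The pair $(k,\mathfrak p)$ is *admissible* if it is $\Gamma$-stable and $\mathfrak Q_k\cap S(\mathfrak p)$ is a Poisson ideal of $S(\mathfrak p)$ which generates $\mathfrak Q_k$.

For an admissible pair, $\mathcal P=\xi(S(\mathfrak p))$ is a Poisson $k$-algebra, and $\mathfrak e=k+\xi(\mathfrak p)$ is a Lie subalgebra of it. The pair $(\mathbf C,\mathfrak g)$ is admissible.

**Lemma 2.3.** *Let $(k,\mathfrak p)$ be admissible.*

*a. If $k'$ is the Poisson center of $\mathrm{Frac}\,\mathcal P$, then $(k',\mathfrak p_{k'})$ is admissible, and $\dim\mathfrak e$ does not increase.*

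*b. If $\mathfrak e$ has a $\Gamma$-stable abelian ideal $\mathfrak a\supsetneq k$, there is an admissible pair with smaller $\dim\mathfrak e$.*

*Proof.* A basis of a complement of $\mathfrak p$ in $\mathfrak g_k$ is sent by $\xi$ to elements algebraically independent over $\mathrm{Frac}\,\mathcal P$. So for any field $k\subset k'\subset\mathrm{Frac}\,\mathcal P$, the ideal $\mathfrak Q_{k'}$ is generated by the kernel $\mathfrak r$ of $S(\mathfrak p_{k'})\to\mathrm{Frac}\,\mathcal P$. In case (a) this map is Poisson, and the claim follows.

For (b) take $k'=k(\mathfrak a)$. Let $\tilde{\mathfrak a}$ be the preimage of $\mathfrak a$ in $\mathfrak p$, and put
$$\mathfrak p'=\{x\in\mathfrak p_{k'}:\ \xi([x,\tilde{\mathfrak a}])=0\}\supset\tilde{\mathfrak a}.$$
The ideal $\mathfrak r$ is generated by $\mathfrak Q_k\cap S(\mathfrak p)$ and the elements $a-\xi(a)$, $a\in\tilde{\mathfrak a}$. Indeed, the quotient by these is $k'\otimes_{k[\mathfrak a]}\mathcal P$, a localization of $\mathcal P$. Hence $\{\mathfrak p',\mathfrak r\}\subset\mathfrak r$.

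For $a\in\tilde{\mathfrak a}$, the derivation $\{a,\cdot\}$ is congruent modulo $\mathfrak r$ to the constant derivation given by $x\mapsto\xi([a,x])$. These linear forms span the annihilator of $\mathfrak p'$ in $\mathfrak p_{k'}^*$. So $\mathfrak r$ is stable under the partial derivatives in the variables complementary to $\mathfrak p'$, and is therefore generated by $\mathfrak r\cap S(\mathfrak p')$. Thus $(k',\mathfrak p')$ is admissible. The new $\mathfrak e$ lies in $k'\mathfrak e\subset F$, whose dimension over $k'$ is at most $1+\dim_k\mathfrak e/\mathfrak a$. ∎

By a *Heisenberg algebra* we mean $k\oplus V$, with $V$ a symplectic space, possibly zero. For a subspace $\mathfrak n\subset\mathcal P$, we write $\mathfrak n\cdot\mathfrak n$ for the span of the products of two of its elements.

**Proposition 2.4.** *There is an admissible pair for which $\mathcal P$ contains three mutually commuting $\Gamma$-stable Lie subalgebras $\mathfrak s,\mathfrak n,\mathfrak n'$ with the following properties.*

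*a. $\mathfrak s$ is semisimple, and $\mathfrak n=k\oplus V_1$, $\mathfrak n'=k\oplus V_2$ are Heisenberg algebras.*

*b. $\mathfrak n$ is an ideal of $\mathfrak e$, and $\mathfrak e+\mathfrak n\cdot\mathfrak n=\mathfrak s+\mathfrak n'+\mathfrak n\cdot\mathfrak n$.*

*c. With $V=V_1\oplus V_2$ we have $\mathcal P=(S(\mathfrak s)/\mathfrak r)\otimes_kS(V)$, where $\mathfrak r_{\bar k}$ is the ideal of the closure of a coadjoint orbit $\Omega\subset\mathfrak s_{\bar k}^*$.*

*Proof.* Choose a pair with $\dim\mathfrak e$ minimal. By Lemma 2.3 we may assume that $k$ is the Poisson center of $\mathrm{Frac}\,\mathcal P$, and every $\Gamma$-stable abelian ideal of $\mathfrak e$ lies in $k$.

Let $\mathfrak n$ be the largest nilpotent ideal of $\mathfrak e$. Its center is $k$. If its class were at least 3, the next to last nonzero term of its lower central series would be abelian and not central. So $\mathfrak n$ is a Heisenberg algebra.

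Every derivation of $\mathfrak n$ vanishing on $k$ is the bracket with an element of $\mathfrak n\cdot\mathfrak n$, unique modulo $k$. Hence $\mathfrak e+\mathfrak n\cdot\mathfrak n=\mathfrak c+\mathfrak n\cdot\mathfrak n$, where $\mathfrak c$ is the centralizer of $\mathfrak n$ in this Lie algebra, and $\mathfrak c/k$ is a quotient of the reductive algebra $\mathfrak e/\mathfrak n$. By Levi's theorem $\mathfrak c=\mathfrak s\times\mathfrak n'$, with $\mathfrak s$ semisimple and $[\mathfrak n',\mathfrak n']\subset k$. The center of $\mathfrak n'$ commutes with $\mathfrak e$, so it equals $k$. This gives (a) and (b).

The kernel of the Poisson surjection $S(\mathfrak s)\otimes S(V)\to\mathcal P$ is stable under the derivatives in the variables of $V$. It is therefore generated by a prime Poisson ideal $\mathfrak r\subset S(\mathfrak s)$. Being the Poisson center, $k$ is algebraically closed in $\mathrm{Frac}\,\mathcal P$, so $\mathfrak r_{\bar k}$ is prime. The invariant polynomials are constant on its variety. That variety is thus an irreducible union of finitely many orbits. ∎

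We fix this pair. By (b), $\xi$ gives a Lie homomorphism
$$\mathfrak p\longrightarrow\mathfrak s\oplus S^{\le2}(V),$$
whose first component $\pi$ is surjective. Let $W_h$ be the Weyl algebra, that is, the quotient of $U_h(\mathfrak n+\mathfrak n')$ in which $1\in\mathfrak n$ is identified with the unit. Sending $ab$ to $\frac12(ab+ba)$, for $a,b\in\mathfrak n+\mathfrak n'$, we obtain a $\Gamma$-equivariant homomorphism
$$\hat\xi:U_h(\mathfrak p)\longrightarrow U_h(\mathfrak s)\otimes_{k[h]}W_h .$$

**Lemma 2.5.** *After any extension of $k$, and for any subalgebra $\mathfrak b\subset\mathfrak s$, the map $\hat\xi$ sends $U_h(\pi^{-1}\mathfrak b)$ onto $U_h(\mathfrak b)\otimes W_h$.*

*Proof.* The image contains $\mathfrak n$, hence the symmetrized $\mathfrak n\cdot\mathfrak n$. By Proposition 2.4(b) it then contains $\mathfrak b+\mathfrak n'$. ∎

## 3. Deformation of the Polynomial Algebra of a Poisson Subvariety.

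We will construct a left ideal over a large field and then descend to $\mathbf C$. We begin with the properties that survive the descent.

### *Liftings.*

Let $R$ be a field containing $\mathbf C$, or a finitely generated $\mathbf C$-algebra. Let $\mathfrak r$ be a prime of $R\otimes S(\mathfrak g)$. For a finitely generated $R\otimes U_h$-module $C$ killed by a power of $h$, put
$$\ell_{\mathfrak r}(C)=\sum_i\mathrm{length}\,(h^iC/h^{i+1}C)_{\mathfrak r}\in\mathbf N\cup\{\infty\}.$$
By the Schreier refinement theorem this is additive on exact sequences. We write $C[h]$ for the kernel of $h$ on $C$.

**Lemma 3.1.** *Let all modules be finitely generated.*

*a. $\ell_{\mathfrak r}(C[h])\le\ell_{\mathfrak r}(C/hC)$ for every $C$.*

*b. If $B\subset M$ have no $h$-torsion, then $\ell_{\mathfrak r}(B/hB)\le\ell_{\mathfrak r}(M/hM)$. Equality holds if a power of $h$ kills $M/B$.*

*Proof.* We may assume the right hand sides finite. Let $T$ be the submodule of $C$ killed by powers of $h$. Then $T/hT\subset C/hC$, so $\ell_{\mathfrak r}(T)$ is finite. Additivity gives $\ell_{\mathfrak r}(C[h])=\ell_{\mathfrak r}(T/hT)$, proving (a). For (b), put $C=M/B$ and use
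$$0\to C[h]\to B/hB\to M/hM\to C/hC\to0.\tag{3.1}$$
If $h^mM\subset B$, the same argument gives the opposite inequality. ∎

Suppose $R$ is contained in a field $E$, and $N=(E\otimes U_h)/\mathcal K$ is a cyclic module which is free over $E[h]$. Put $L=E(h)$ and $N_L=L\otimes_{E[h]}N$. Let $B\subset N$ be the image of $R\otimes U_h$.

Given nonzero elements $a_0=1,a_1,\dots,a_r$ of $L$, let $X\subset\mathbf P^r_{R[h]}$ be the closure of the point $[a_0:\dots:a_r]$. Its charts are the spectra of $R_i=R[h,a_0/a_i,\dots,a_r/a_i]$. The modules $R_iB\subset N_L$ form a sheaf $\mathcal N$ on $X$. Then $\mathcal N/h\mathcal N$ is the structure sheaf of a closed subscheme $Y\subset X\times\mathfrak g^*$, projective over $R\otimes S(\mathfrak g)$.

**Lemma 3.2.** *If the localization $Y_{\mathfrak r}$ is empty, then $\ell_{\mathfrak r}(B/hB)=0$. If it is the spectrum of the residue field of $\mathfrak r$, then $\ell_{\mathfrak r}(B/hB)\le1$.*

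*Proof.* Put $M_m=\sum_{|\alpha|=m}a^\alpha B\supset B$. The module $M=\bigoplus M_m$ is cyclic over $(R\otimes U_h)[T_0,\dots,T_r]$. So $M/hM$ is a commutative graded ring, and its Proj is $Y$. For large $m$ we have $(M_m/hM_m)_{\mathfrak r}=H^0(Y_{\mathfrak r},\mathcal O(m))$, which has length 0 or 1 respectively. Apply Lemma 3.1(b). ∎

**Definition 3.3.** A left ideal $\mathcal K\subset E\otimes U_h$, with quotient $N$, is a *lifting* of a prime $\mathfrak Q\subset S(\mathfrak g_E)$ if:

a. $N$ is free over $E[h]$.

b. The reduction of $\mathcal K$ modulo $h$ has radical $\mathfrak Q$, and $\ell_{\mathfrak Q}(N/hN)=1$.

c. For every $\mathbf C$-subalgebra $R\subset E$ and every $f\in\mathfrak Q\cap(R\otimes S(\mathfrak g))$, some power of $f$ is the reduction of an element of $\mathcal K\cap(R\otimes U_h)$.

It is enough to check (c) for finitely generated $R$.

**Lemma 3.4.** *Let $\mathcal K'$ be a lifting of $\mathfrak Q'$ over $E'$. Let $\mathcal K,\mathfrak Q$ be their contractions to a subfield $E\supset\mathbf C$. Then $\mathcal K$ is a lifting of $\mathfrak Q$ in each of the following cases.*

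*1. $E'/E$ is finitely generated, and $\mathfrak Q,\mathfrak Q'$ have the same residue field.*

*2. $\mathcal K'=E'\otimes_E\mathcal K$.*

*Proof.* Property (a) holds because submodules of free $E[h]$-modules are free. Property (c) is inherited, and for $R=E$ it identifies the radical in (b). It remains to bound the length. In case 2 this follows from faithful flatness.

In case 1, apply Lemma 3.2 to $\mathcal K'$, with $R=E$ and with generators $a_i$ of $E'/E$. By (c), the nilradical of each chart of $Y$ is the contraction of $\mathfrak Q'$. Localizing a chart from $E[a_0/a_i,\dots,a_r/a_i]$ to $E'$ gives $N'/hN'$, where $N'$ is the quotient by $\mathcal K'$. So $Y$ is irreducible, generically reduced, and birational to the variety of $\mathfrak Q$. Hence $Y_{\mathfrak Q}$ is the required reduced point. ∎

### *Reduction modulo $p$.*

Let $\mathfrak l$ be a complex semisimple Lie algebra and $O\subset\mathfrak l^*$ a nilpotent orbit. By [Lo], the filtered quantizations of $\mathbf C[O]$ are parametrized by a vector space modulo a finite linear group. Let $\mathcal A_0$ be the canonical one, with parameter 0, and put $J=\ker(U(\mathfrak l)\to\mathcal A_0)$. This is the unipotent ideal of [LMM]. We use the following facts.

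- $J$ is primitive and completely prime, and $\mathrm{gr}\,J$ has zero set $\overline O$.
- $S(\mathfrak l)/\mathrm{gr}\,J$ is generically reduced, since $U(\mathfrak l)/J\subset\mathcal A_0$ and $\mathrm{gr}\,\mathcal A_0=\mathbf C[O]$.
- $J$ is compatible with linear and antilinear isomorphisms of pairs $(\mathfrak l,O)$, since the parametrization is algebraic and canonical.

Let $J_h\subset U_h(\mathfrak l)$ be the homogenization of $J$. For a complex symplectic space $V$, with Weyl algebra $W_h$, put
$$\mathfrak j=\mathfrak l\oplus S^{\le2}(V),\qquad A_h=(U_h(\mathfrak l)/J_h)\otimes_{\mathbf C[h]}W_h .$$
Then $A_h$ is a quotient of $U_h(\mathfrak j)$, free over $\mathbf C[h]$. Its reduction modulo $h$ is generically reduced, with variety $\overline O\times V^*\subset\mathfrak j^*$.

We regard $\mathfrak j$ as a Lie algebra of matrices. The summand $\mathfrak l$ acts on itself, and $S^{\le2}(V)$ embeds in $S^2(V\oplus\mathbf C^2)=\mathfrak{sp}(V\oplus\mathbf C^2)$ by homogenizing with a vector of $\mathbf C^2$.

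In large characteristic $p$ the matrix $p$-th power $x^{[p]}$ preserves $\mathfrak j$, and
$$\iota(x)=x^p-h^{p-1}x^{[p]}$$
extends to a $p$-semilinear ring homomorphism from $S(\mathfrak j)$ to the center of $U_h(\mathfrak j)$. The next lemma uses an argument of the kind employed by Premet [Pr]. In it we set $h=1$ and fix a Chevalley basis.

**Lemma 3.5.** *Let $f_1,\dots,f_m$ be homogeneous generators of the ideal of $\overline O$. There are a finite subset of $J$, and a finitely generated ring $D\subset\mathbf C$ over which this subset and the $f_i$ are defined, with the following property. For every homomorphism $D\to\mathbf F_p$, each $\iota(f_i)$ is nilpotent modulo the ideal generated by the reduction of the subset.*

*Proof.* Let $\gamma$ represent the infinitesimal character of $J$. Take a subset spanning a submodule for the adjoint group, and containing:

- elements whose leading terms are powers of the $f_i$;
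- the elements $z-\gamma(z)$, for generators $z$ of the center of $U(\mathfrak l)$.

Choose $D$ so that all this is defined over $D$, the small primes are invertible, and $\gamma(H)\in D$ for all coroots $H$.

Let $Q$ be the resulting quotient of $U(\mathfrak l)$ over $\overline{\mathbf F}_p$. It is a finite $S(\mathfrak l)$-module through $\iota$. Its support $\Sigma$ is the set of $p$-characters of its simple modules, and is stable under the adjoint group.

We use the standard description of simple modules [Ja2]. After conjugation, $\chi\in\Sigma$ vanishes on the positive root vectors. A simple module with $p$-character $\chi$ then has a highest weight $\lambda$, with $\chi(H)^p=\lambda(H)^p-\lambda(H)$. The action of the center shows that $\lambda+\rho$ is conjugate to $\gamma$ under the Weyl group. Thus $\lambda(H)\in\mathbf F_p$ and $\chi(H)=0$. So $\Sigma$ is a union of nilpotent orbits, and hence a cone.

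The Rees algebra of $Q$ is finite over $S(\mathfrak l)[h]$ through $\iota$. Its support is closed and contains $\Sigma\times\{t\}$ for $t\neq0$, hence also $\Sigma\times\{0\}$. By Nakayama's lemma, $\Sigma$ lies in the support of $\mathrm{gr}\,Q$. On $\mathrm{gr}\,Q$ the polynomial $f_i$ acts by the nilpotent element $f_i^p$. So $f_i$ vanishes on $\Sigma$. ∎

**Lemma 3.6.** *Let $R$ be a finitely generated $\mathbf C[h]$-algebra which is a domain with $h\ne0$. Let $\Lambda$ be a Lie algebra over $R$ with basis $x_1,\dots,x_n$, and $\phi:\Lambda\to R[1/h]\otimes\mathfrak j$ a homomorphism. Let $B$ be the $R$-subalgebra of $R[1/h]\otimes_{\mathbf C[h]}A_h$ generated by $\phi(\Lambda)$. Assume that:*

*1. $B[1/h]=R[1/h]\otimes_{\mathbf C[h]}A_h$;*

*2. the characteristic polynomials of the matrices $\phi(x_i)$ have coefficients in $R$.*

*If $f\in S(\Lambda)$ and $\phi(f)$ vanishes on $\overline O\times V^*$, then $f$ is nilpotent in the commutative ring $B/hB$.*

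*Proof.* Otherwise there is a $\mathbf C$-algebra homomorphism $\zeta:B/hB\to\mathbf C$ with $\zeta(f)\neq0$.

Enlarge the ring $D$ of Lemma 3.5, and choose a finitely generated $D[h]$-algebra $R_D\subset R$, so that $\Lambda$ and $f$ are defined over $R_D$. We require that $\phi$, and an expression of $\phi(f)$ in terms of the equations of $\overline O\times V^*$, be defined over $R_D[1/h]$. Let $B_D\subset B$ be the $R_D$-algebra generated by the $\phi(x_i)$. After further enlargement, the following hold for some integer $e$.

- $\zeta(B_D)\subset D$, and $\zeta(f)$ is a unit of $D$.
- $h^e\mathfrak j_D$ maps into $B_D$. This uses assumption 1.
- All matrix powers of the $\phi(x_i)$ have entries in $h^{-e}R_D$. This uses assumption 2 and the Cayley–Hamilton theorem.
- $B_D/hB_D$ is free over $D$. This is generic freeness.

There are homomorphisms $D\to\mathbf F_p$ with $p$ arbitrarily large: map $D$ to a number field and use primes of degree one. Take $p>2e+1$ and put $B_p=B_D\otimes_D\mathbf F_p$. By the last property, $B_p$ embeds in $B_p[1/h]$.

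The image of $\phi(x_i)^{[p]}$ in $B_p[1/h]$ lies in $h^{-2e}B_p$. So $\iota(\phi(x_i))$ lies in $B_p$ and is congruent modulo $h$ to the $p$-th power of the generator $\phi(x_i)$. Consequently
$$\iota(\phi(f))\in B_p,\qquad\iota(\phi(f))\equiv f^p\pmod{hB_p}.$$

The ideal of $\overline O\times V^*$ is generated by the $f_i$, by $z-1$, and by elements $q_v-v^2$ with $v\in V$. Here $z,q_v\in\mathfrak j$ denote the polynomials $1$ and $v^2$. The matrices $z,v,q_v$ have square zero, so $\iota$ kills the last two kinds of generators in $B_p[1/h]$. It sends the $f_i$ to nilpotents, by Lemma 3.5 and homogeneity. Hence $\iota(\phi(f))$ is nilpotent. Applying $\zeta$ gives $\zeta(f)=0$ in $\mathbf F_p$, a contradiction. ∎

### *Induced left ideals.*

**Proposition 3.7.** *Let $E\supset\mathbf C$ be a field, $\mathfrak a\subset\mathfrak g_E$ a subalgebra, $\phi:\mathfrak a\to\mathfrak j_E$ a homomorphism and $\theta$ a character of $\mathfrak a$. Assume that:*

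*1. the homomorphism $\Phi:U_h(\mathfrak a)\to E\otimes A_h$, $x\mapsto\phi(x)+h\theta(x)$, is surjective;*

*2. for $x$ in any scalar extension of $\mathfrak a$, the number $\theta(x)$ and the eigenvalues of $\phi(x)$ are rational linear combinations of eigenvalues of $\mathrm{ad}_{\mathfrak g}\,x$.*

*Then $\mathcal K=U_h(\mathfrak g_E)\ker\Phi$ is a lifting of a prime ideal $\mathfrak Q$.*

*Proof.* By the PBW theorem, $N=\bigoplus_\alpha y^\alpha(E\otimes A_h)$, where $y$ is a basis of a complement of $\mathfrak a$. This gives (a) and (b) of Definition 3.3.

To prove (c), fix a finitely generated $R\subset E$ and $f\in\mathfrak Q\cap(R\otimes S(\mathfrak g))$. We may assume that $E$ is finitely generated over $\mathbf C$. We use the notation of Lemma 3.2.

*Step 1: one can choose $X$ normal, with function field $L$, so that $\mathcal N$ is flat over $X$.*

Let $U^{\le d}\subset U_h$ be the PBW filtration, with $h$ of degree 0. Put $K_d=\ker(L\otimes_{\mathbf C[h]}U^{\le d}\to N_L)$. The $K_d$ form a graded left ideal in the Rees algebra of this filtration.

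There are only finitely many monomial ideals with a given Hilbert function [Mc]. Take initial ideals for the graded reverse lexicographic order, with the Rees variable last. We get an integer $d_0$ such that every graded left ideal with the Hilbert function of $(K_d)$ is generated in degrees at most $d_0$. This holds over any extension of $\mathbf C$ and for any value of $h$.

Choose a normal model $X$ of $L$, projective over $R[h]$, on which $K_{d_0}$ extends to a subbundle $\mathcal E\subset\mathcal O_X\otimes U^{\le d_0}$. One obtains it from any projective model by normalizing the graph of the rational map to the Grassmannian. For $d\ge d_0$ consider the multiplication
$$U^{\le d-d_0}\otimes\mathcal E\longrightarrow\mathcal O_X\otimes U^{\le d}.\tag{3.2}$$

Given a point of $X$, take a valuation ring of $L$ dominating its local ring. Intersect each $K_d$ with the standard lattice over this ring, and reduce to the residue field. This gives a graded left ideal with the same Hilbert function, so it is generated in degrees at most $d_0$. Its part of degree $d_0$ is the fiber of $\mathcal E$.

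Hence (3.2) has rank $\dim K_d$ at every point. Its cokernel is a vector bundle, and therefore equals the image of $\mathcal O_X\otimes U^{\le d}$ in $N_L$. The sheaf $\mathcal N$ is the union of these bundles, so it is flat.

*Step 2: $f$ is nilpotent on $Y$.*

By Step 1, $Y$ is flat over the divisor $\{h=0\}\subset X$. So every generic point of $Y$ lies over a generic point of this divisor. Let $\mathcal O$ be the local ring of $X$ at such a point. It is a discrete valuation ring, and $L=\mathcal O[1/h]$.

The Lie algebra $\Lambda=\mathfrak a_L\cap(\mathcal O\otimes\mathfrak g)$ is a direct summand of $\mathcal O\otimes\mathfrak g$. For $x\in\Lambda$, the eigenvalues of $\mathrm{ad}_{\mathfrak g}\,x$ are integral over $\mathcal O$. So $\theta(x)$ and the coefficients of the characteristic polynomial of $\phi(x)$ lie in $\mathcal O$.

The hypotheses of Lemma 3.6 therefore hold on a small affine neighborhood of the point. Let $B_\Lambda$ be the algebra of that lemma. It is also generated by $\Phi(\Lambda)$, and $\Phi(x)\equiv\phi(x)$ modulo $hB_\Lambda$. On this neighborhood
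$$\mathcal N/h\mathcal N=(B_\Lambda/hB_\Lambda)[y],$$
where $y$ is now a basis of a complement of $\Lambda$. Write $f=\sum f_\alpha y^\alpha$ with $f_\alpha\in S(\Lambda)$. Since $f\in\mathfrak Q$, every $\phi(f_\alpha)$ vanishes on $\overline O\times V^*$. By Lemma 3.6 the $f_\alpha$ are nilpotent, which proves Step 2.

Thus $Y_{\mathfrak r}$ is empty for every prime $\mathfrak r$ not containing $f$. By Lemma 3.2, $f$ is nilpotent in $B/hB$. This is (c). ∎

### *Construction of the ideal.*

We return to the data of Proposition 2.4 and work over $\bar k$, identifying $\mathfrak s$ with its dual. Let $s+n\in\Omega$ be a Jordan decomposition. Let $\mathfrak m$ be the centralizer of $s$, put $\mathfrak l=[\mathfrak m,\mathfrak m]$, and let $O$ be the orbit of $n$ in $\mathfrak l$.

The pair $(\mathfrak l,O)$ comes from $\mathbf C$, so we have the ideal $J_h$ by extension of scalars. It does not depend on the complex form chosen, because every automorphism of $\mathfrak l$ is an inner one times a complex one.

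Choose a parabolic subalgebra $\mathfrak b=\mathfrak m+\mathfrak u$, and put $\theta=-\frac12\mathrm{tr}_{\mathfrak u}\mathrm{ad}$. Let $x_{\mathfrak l}$ denote the projection of $x\in\mathfrak b$ to $\mathfrak l$. Define
$$\Psi:U_h(\mathfrak b)\to U_h(\mathfrak l)/J_h,\qquad x\mapsto x_{\mathfrak l}+s(x)+h\theta(x),$$
$$\mathcal L=U_h(\mathfrak s_{\bar k})\ker\Psi,\qquad J_h(\Omega)=\bigcap_g g\mathcal L,$$
where $g$ runs over the adjoint group.

**Lemma 3.8.** *The ideal $J_h(\Omega)$ depends only on $\Omega$.*

*Proof.* Only the choice of $\mathfrak b$ is in question. The field $\bar k$ is abstractly isomorphic to $\mathbf C$, so the theory of primitive ideals applies.

The quotient by $\mathcal L$ is free over $\bar k[h]$. So $u\in J_h(\Omega)$ if and only if, for all but countably many $t\in\mathbf C^*$, the specialization $u(t)$ lies in the largest two sided ideal contained in $\mathcal L(t)$.

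By Duflo's theorem [Du1], $J$ is the annihilator of a simple highest weight module, say of highest weight $\gamma-\rho_{\mathfrak l}$. After rescaling by $t$, the ideal just mentioned is the annihilator of the parabolically induced module [Di, 5.1.7]. Its highest weight is $\lambda-\rho$, where $\lambda=\gamma+s/t$ does not depend on $\mathfrak b$.

For all but countably many $t$ we have $\langle\lambda,\alpha^\vee\rangle\notin\mathbf Z$ for every root $\alpha$ outside $\mathfrak m$. The integral Weyl group of $\lambda$ then lies in the Weyl group of $\mathfrak m$, so the induced module is the simple module $L(\lambda-\rho)$.

Two choices of $\mathfrak b$ give two Weyl chambers separated only by walls of roots outside $\mathfrak m$. Crossing such a wall does not change the annihilator, because
$$\mathrm{Ann}\,L(\lambda-\rho)=\mathrm{Ann}\,L(s_\alpha\lambda-\rho)$$
for a simple root $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\notin\mathbf Z$ ([Du1], [Ja1, Chapter 5]). ∎

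By the lemma, $J_h(\Omega)$ is stable under $\mathrm{Gal}(\bar k/k)$ and descends to $k$. It is also $\Gamma$-stable: a symmetry acts on $\mathfrak s$ as a semilinear Lie automorphism followed by a dilation, and the construction commutes with both. We define
$$\mathcal K=U_h(\mathfrak g_k)\,\hat\xi^{-1}\big(J_h(\Omega)\otimes W_h\big),\qquad I_h=\mathcal K\cap U_h .$$

We need two more known results.

*Conze's theorem* [Co]. Let $\mathfrak a$ be any subalgebra of a finite dimensional Lie algebra $\mathfrak a'$ in characteristic 0, and let $P\subset U(\mathfrak a)$ be completely prime. Then the largest two sided ideal contained in $U(\mathfrak a')P$ is completely prime.

*Gabber's maximality principle* [Bj], for the Auslander regular, Cohen–Macaulay ring $U_h$. Let $M$ be a module all of whose nonzero finitely generated submodules have Gelfand–Kirillov dimension $d$, and let $B\subset M$ be finitely generated. Then there is a largest finitely generated module $B'$ with $B\subset B'\subset M$ and $\mathrm{GKdim}\,B'/B\le d-2$.

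**Theorem 3.9.** *Let $\mathfrak g$ be a finite dimensional complex Lie algebra, and $Z\subset\mathfrak g^*$ an irreducible closed Poisson subvariety with ideal $\mathfrak q$. Let $I_0$ be the reduction of $I_h$ modulo $h$.*

*1. $I_h$ is a two sided ideal, stable under all symmetries of $Z$.*

*2. $U_h/I_h$ is a domain and a free $\mathbf C[h]$-module.*

*3. $\sqrt{I_0}=\mathfrak q$, and $\mathfrak q/I_0$ is supported on the non normal locus of $Z$.*

*In particular, if $Z$ is normal then (1.1) holds.*

*Proof.* The left ideal $I_h$ is $\Gamma$-stable by construction. It is therefore stable under the derivations $\mathrm{ad}\,x$. Since $xu-ux=h\,(\mathrm{ad}\,x)(u)$, it is two sided. This proves 1.

*$I_h$ is a lifting of $\mathfrak q$.* Let $U^-$ be the unipotent radical of the parabolic subgroup opposite to $\mathfrak b$. Put $E=\bar k(U^-)$, let $g\in U^-(E)$ be the generic point, and define
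$$\mathcal K'=U_h(\mathfrak g_E)\,\hat\xi^{-1}\big(g\mathcal L_E\otimes W_h\big).$$
The left ideal $\mathcal L$ is stable under the parabolic subgroup, and the big cell is dense. So the contraction of $g\mathcal L_E$ to $\bar k$ is $J_h(\Omega)$. By the PBW theorem, that of $\mathcal K'$ is $\mathcal K_{\bar k}$.

Put $\mathfrak a=\pi^{-1}(g\mathfrak b_E)$, and let $\Phi=(\Psi g^{-1}\otimes1)\circ\hat\xi$ on $U_h(\mathfrak a)$. By Lemma 2.5 it maps onto $E\otimes A_h$. Take ordered monomials in a basis of a complement of $\mathfrak a$ in $\mathfrak p_E$. They form a basis of $U_h(\mathfrak p_E)$ as a right $U_h(\mathfrak a)$-module. Their images form a basis of $U_h(\mathfrak s_E)\otimes W_h$ over $U_h(g\mathfrak b_E)\otimes W_h$. It follows that $\mathcal K'=U_h(\mathfrak g_E)\ker\Phi$.

The map $\Phi$ has the form required in Proposition 3.7, with $s$ absorbed in the constant term of $S^{\le2}(V)$. The $\mathfrak a$-modules $\mathfrak l$, $\mathfrak u$ and $\mathfrak n/k$ are subquotients of $\mathfrak g$, while $\mathfrak n'/k$ is trivial. This gives the condition on eigenvalues.

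So $\mathcal K'$ is a lifting of the prime ideal of
$$\{\eta\in\mathfrak g_E^*:\ \eta|_{\mathfrak p}\in g(s+\overline O+\mathfrak u)\times V^*\}.$$
The map $U^-\times(s+\overline O+\mathfrak u)\to\overline\Omega$ is dominant. It is also injective, since the semisimple part of a point of $g(s+\overline O+\mathfrak u)$ determines $g\mathfrak b$. So it is birational. The above prime thus contracts to $(\mathfrak Q_k)_{\bar k}$, with the same residue field.

Apply Lemma 3.4 to the extensions $E/\bar k$, $\bar k/k$ and $k/\mathbf C$, using cases 1, 2 and 1 respectively. We conclude that $I_h$ is a lifting of $\mathfrak q$. Thus $B=U_h/I_h$ is free over $\mathbf C[h]$, $\sqrt{I_0}=\mathfrak q$ and $\ell_{\mathfrak q}(B/hB)=1$.

*$B$ is a domain.* Extend scalars to $\bar E$. For $t\in\mathbf C^*$, let $P_t$ be the largest two sided ideal in $\mathcal K'(t)$. The specialization of $\bar E\otimes A_h$ at $t$ is a domain, so $P_t$ is completely prime by Conze's theorem. Since $I_h$ is two sided, $u\in I_h$ implies $u(t)\in P_t$ for all $t$. Conversely, if $u(t)\in P_t$ for infinitely many $t$, then $u\in\mathcal K'$ by freeness. So if a product lies in $I_h$, one of its factors does. This proves 2.

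*The nilpotents.* Every nonzero finitely generated submodule of $B[1/h]$ embeds in $B$ and contains a copy of $B$. So they all have the same dimension $d$, and $d\ge\dim Z+1$.

Consider the finitely generated modules $B\subset B'\subset B[1/h]$ with $\ell_{\mathfrak q}(B'/B)=0$. The quotient $B'/B$ is filtered by $S(\mathfrak g)$-modules supported on proper closed subsets of $Z$, so its dimension is at most $d-2$. By Gabber's principle and noetherianity there is a largest such module, $B_1$.

It is a ring. Indeed, for $b\in B_1$, right multiplication by $b$ maps $B_1/B$ onto $(B_1+B_1b)/B_1$, so $B_1b\subset B_1$ by maximality.

By Lemma 3.1(b), $\ell_{\mathfrak q}(B_1/hB_1)=1$. No nonzero submodule of $B_1/hB_1$ has $\ell_{\mathfrak q}=0$, for dividing its preimage by $h$ would enlarge $B_1$. So $B_1/hB_1$ embeds in its localization at $\mathfrak q$, which we identify with $F$ by sending 1 to 1.

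Right multiplication by an element $b\in B_1/hB_1$ is $S(\mathfrak g)$-linear, so it is multiplication by $b$ in $F$. Thus $B_1/hB_1$ is a subring of $F$, finite over $\mathbf C[Z]$. It therefore lies in the normalization of $\mathbf C[Z]$.

Put $C=B_1/B$. The sequence (3.1) gives
$$C[h]=\mathfrak q/I_0,\qquad C/hC=(B_1/hB_1)/\mathbf C[Z].$$
The second module is supported on the non normal locus. By Lemma 3.1(a), so is the first. ∎

Suppose that $Z$ is normal. A basis of $U_h/I_h$ reduces to a basis of $\mathbf C[Z]$, so $U_h/I_h\cong\mathbf C[Z][h]$ as a $\mathbf C[h]$-module. The product reduces to that of $\mathbf C[Z]$, and the commutator gives the Poisson bracket, because this is so in $U_h$. These are the three conclusions of [FL, Theorem 3.14]. The $h$-adic completion is a formal deformation. If $\mathfrak g$ and $Z$ are defined over $\mathbf R$, then so is $I_h$, since conjugation is a symmetry.

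**Corollary 3.10.** *Let $G$ be a connected complex linear algebraic group. Then (1.1) holds for every normal coadjoint orbit closure of $G$, and in particular for every closed orbit.*

**Corollary 3.11.** *Let $\mathfrak q\subset S(\mathfrak g)$ be a homogeneous prime Poisson ideal with $S(\mathfrak g)/\mathfrak q$ normal. Then $\mathfrak q=\mathrm{gr}\,I$ for a completely prime ideal $I\subset U(\mathfrak g)$.*

*Proof.* The dilations are symmetries, so $I_h$ is homogeneous. Since $U_h/I_h$ has no $h$-torsion, $I_h$ is the homogenization of its specialization $I$ at $h=1$. Hence $\mathrm{gr}\,I=I_0=\mathfrak q$. ∎

## 4. An Orbit Closure Not Quantized by Any Ideal.

We show that normality cannot be omitted. The obstruction comes from the rigidity of the Joseph ideal [Jo]. Obstructions drawn from the representation theory of a semisimple Lie algebra were used by Mathieu [Ma] for non reduced Poisson algebras.

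Let $H=Sp_8(\mathbf C)$, with Lie algebra $\mathfrak h$. Let $K\subset H$ be generated by $Sp_4\times Sp_4$ and the element exchanging the two factors, and write $\mathfrak k=\mathfrak k_1\oplus\mathfrak k_2$ for its Lie algebra. Since $K$ is reductive, there are an $H$-module $M$ and a vector $v\in M^*$ with closed orbit and stabilizer $K$. Put $G=H\ltimes M$, and
$$Y=(\overline O_{\min}\times0)\cup(0\times\overline O_{\min})\subset\mathfrak k^*,$$
$$Z=H\cdot\{(\eta,v):\ \eta\in\mathfrak h^*,\ \eta|_{\mathfrak k}\in Y\}\subset\mathfrak g^*.$$

The set $Z$ is closed and is a homogeneous fibration over $Hv$. On the fiber over $v$, the group $M$ acts by all translations along $\mathfrak k^\perp$. Moreover $K$ is transitive on $Y\setminus\{0\}$. So $Z$ is the closure of a single coadjoint orbit of $G$. Its singular locus has codimension 4.

**Lemma 4.1.** *The Poisson algebra $\mathbf C[Y]$ has no formal deformation.*

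*Proof.* Let $B$ be one. By Whitehead's lemma $H^2(\mathfrak k,\mathbf C[Y])=0$. So the inclusion of $\mathfrak k$ lifts, order by order, to a linear map $x\mapsto\hat x\in B$ with $[\hat x,\hat y]=h\widehat{[x,y]}$. Then $\mathfrak k$ acts on $B$ by $h^{-1}[\hat x,\cdot\,]$.

As a $\mathfrak k$-module, $\mathbf C[Y]$ is the sum of the constants and of the modules $S^{2m}\mathbf C^4$, $m\ge1$, for each of the two factors. Dividing by a power of $h$ and reducing, we see that no other finite dimensional simple module embeds in $B$. In the same way, the invariants of $B$ are $\mathbf C[[h]]$.

It follows that $\hat{\mathfrak k}_1\hat{\mathfrak k}_2=0$. The quadratic Casimir of $\mathfrak k_1$ is a scalar which kills $\hat{\mathfrak k}_2$, so it is zero.

Now $S^2\mathfrak k_1$ is the sum of $S^4\mathbf C^4$ and of simple modules of dimensions 14, 5 and 1. So the product $a\circ b=\frac12(ab+ba)$ on $\hat{\mathfrak k}_1\cong S^2\mathbf C^4$ factors through $S^4\mathbf C^4$.

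Choose $p,q,u\in\mathbf C^4$ with $\{p,q\}=1$ and with $u\ne0$ orthogonal to both. Put $z=\widehat{u^2}$, $P=\widehat{up}$ and $Q=\widehat{uq}$. Then $[P,Q]=hz$, and
$$z\,\widehat{p^2}=P^2,\qquad z\,\widehat{q^2}=Q^2,\qquad z\,\widehat{pq}=P\circ Q,\qquad\widehat{p^2}\circ\widehat{q^2}=(\widehat{pq})^2 .$$
The element $z$ commutes with all the elements appearing here. Multiplying the last relation by $z^2$ we get
$$0=P^2\circ Q^2-(P\circ Q)^2=\tfrac34h^2z^2 .$$
So $z^2=0$, which is false modulo $h$. ∎

**Theorem 4.2.** *For the orbit closure $Z$ above, no quotient of $U_h$, or of its $h$-adic completion, is without $h$-torsion and reduces to $\mathbf C[Z]$ modulo $h$.*

*Proof.* Let $B$ be such a quotient. We may assume that it is complete. Put $d=\dim H/K$, and choose affine functions $q_1,\dots,q_d$ on $M^*$ whose common zero set meets $Hv$ transversally in a finite nonempty set $\Delta$.

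The $q_i$ commute in $B$, and their Koszul complex on $\mathbf C[Z]$ has no higher homology. So $N=B/\sum Bq_i$ is complete and without $h$-torsion, and
$$N/hN=\prod_{w\in\Delta}\mathbf C[Z_w],\qquad Z_w\cong Y\times\mathfrak k^\perp .$$

The commuting operators $\delta_i=h^{-1}[q_i,\cdot\,]$ act on $N$. By transversality, they reduce on each $Z_w$ to a basis of the constant vector fields along $\mathfrak k^\perp$. Their Koszul complex modulo $h$ is thus a de Rham complex, with $H^0=\prod_\Delta\mathbf C[Y]$ and $H^1=0$.

By successive approximation, every element of this $H^0$ lifts to $B'=\bigcap\ker\delta_i$. The product of $B$ induces a product on $B'$, which is the quantum Hamiltonian reduction of $B$. Its commutator induces the Lie–Poisson bracket on each factor $\mathbf C[Y]$. So $B'$ is a formal deformation of $\prod_\Delta\mathbf C[Y]$.

Lift the idempotent of one factor to $e\in B'$. Then $eB'e$ is a formal deformation of $\mathbf C[Y]$, contradicting Lemma 4.1. ∎
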